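\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\id}{\,{\rm d}}

\begin{document}
\title{LOG--SOBOLEV INEQUALITIES FOR REGIONS WITH EXPONENTIAL CUSPS:\\ A SHORT PROOF BY AVERAGING}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Mason's theorem that a bounded region whose boundary has modulus of continuity $|\log r|^{-\alpha}$, $\alpha>1$, satisfies a log--Sobolev inequality and has an ultracontractive Neumann semigroup. The proof compares a function with its mean over a small ball displaced into the region. It works for all $\alpha>1/2$ and bounds the heat kernel by $C\exp(Ct^{-1/(2\alpha-1)})$. We then show by a planar example that neither the range nor the exponent can be improved. Finally we recover the breakdown of ultracontractivity on a surface of revolution from one explicit test function.
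\end{abstract}

\section{Introduction}

On a rough region the Neumann Laplacian $H_N$ can behave very badly. Hempel, Seco and Simon \cite{HSS}, for instance, constructed bounded planar regions on which it has essential spectrum. This cannot happen if $e^{-H_Nt}$ is \emph{ultracontractive}, meaning that it maps $L^2$ boundedly into $L^\infty$ for every $t>0$. For H\"older boundaries ultracontractivity follows from an embedding of $W^{1,2}$ into some $L^q$ with $q>2$; see Burenkov and Davies \cite{BD}. An exterior exponential cusp destroys all such embeddings \cite[Theorem 5.32]{A}, and with them all polynomial bounds on the heat kernel $K$. Ba\~nuelos \cite{B} discusses a recent example.

Mason \cite[Corollary 4.4 and Theorem 2.1]{M} showed that ultracontractivity can survive such cusps. If the boundary is locally a graph with modulus of continuity $A|\log r|^{-\alpha}$, where $\alpha>1$, he obtains
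\begin{gather}
\int_\Omega f^2\log f\leq \ep\|\nabla f\|_2^2+C(1+\ep^{-\kappa})\|f\|_2^2+\|f\|_2^2\log\|f\|_2, \label{eqn:ls}\\
0<K(t,x,y)\leq C\exp(Ct^{-\kappa}) \label{eqn:hk}
\end{gather}
for every $\kappa>1/(\alpha-1)$. His proof covers the region by balls at all scales and adds up rescaled log--Sobolev inequalities. This leaves an error term, which is controlled by a Hardy--type inequality and a partition of unity. The bound (\ref{eqn:hk}) is then deduced from (\ref{eqn:ls}) by the general theory in \cite[Chapter 2]{D}.

We need none of these steps. We move each point a distance of order $s^{-\alpha}$ into the region and average $f$ over a ball of volume $e^{-s}$ centred there. The average is bounded, and it differs from $f$ in $L^2$ by $O(s^{-\alpha}\|\nabla f\|_2)$. Each of (\ref{eqn:ls}) and (\ref{eqn:hk}) follows in a few lines from the convergence of $\int^\infty s^{-2\alpha}\id s$. The result is also stronger: any $\alpha>1/2$ is allowed, and $\kappa=1/(2\alpha-1)$.

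The tools are old ones. Translating inwards and mollifying is the classical way to approximate Sobolev functions near a continuous boundary \cite[Theorem 3.18]{A}, and a quantitative inward shift of H\"older regions appears in \cite[Section 4]{BD}. Estimates of $f$ minus a local average are known as pseudo--Poincar\'e inequalities. For their use in proving Sobolev inequalities, with the scale chosen according to the level of $f$, see \cite{SC,L}. Our differential inequality is that of Nash \cite{N}, in the general form developed by Coulhon \cite{C} and Wang \cite{W}. Two further works are close in spirit. Netrusov and Safarov \cite{NS} count eigenvalues using Poincar\'e inequalities on thin pieces of a subgraph, and Cianchi and Maz'ya \cite{CM} give sharp isoperimetric and isocapacitary criteria for eigenfunctions to be bounded. Our contribution is the application of the displaced average to Mason's regions and the sharp exponent that results, for which we know no earlier source.

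Section \ref{sect:ls} derives the inequalities from two properties of an averaging operator, and section \ref{sect:cusps} constructs the operator. These two sections contain the whole proof of the main result, Theorem \ref{thm:main}. In section \ref{sect:hardy} we recover Mason's two auxiliary inequalities, which are of interest in themselves. Section \ref{sect:examples} shows that Theorem \ref{thm:main} is sharp and treats his rotationally invariant example.

\section{Log--Sobolev Inequalities and Heat Kernel Bounds}\label{sect:ls}

A region is a connected open set $\Omega\subset\rn$, and all functions are real. The operator $H_N$ is defined by the closed form $Q(f)=\int_\Omega|\nabla f|^2$ on $W^{1,2}(\Omega)$. We write $P_t=e^{-H_Nt}$ and recall that $P_t$ preserves positivity and is a contraction on every $L^p$ \cite[Chapter 1]{D}. The letter $C$ denotes constants which depend only on the region and the exponents involved.

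\begin{theorem}\label{thm:abstract}
Let $\Omega$ have finite measure, let $\alpha>1/2$ and put $\kappa=1/(2\alpha-1)$. Suppose there are constants $c>0$, $s_0\geq2$ and operators $T_s$, $s\geq s_0$, such that for all $f\in W^{1,2}(\Omega)$
\begin{align}
\|T_sf\|_\infty&\leq e^{s/p}\|f\|_p \qquad (p=1,2), \label{eqn:T1}\\
\|f-T_sf\|_2^2&\leq c\,s^{-2\alpha}Q(f). \label{eqn:T2}
\end{align}
Then the following hold.
\begin{enumerate}
\item Inequality (\ref{eqn:ls}) is valid for all $\ep>0$ and $0\leq f\in W^{1,2}(\Omega)$.
\item $\|P_t\|_{2\to\infty}\leq C\exp(Ct^{-\kappa})$ for all $t>0$.
\item $P_t$ has a continuous kernel satisfying (\ref{eqn:hk}) for all $t>0$ and $x,y\in\Omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. By homogeneity we may assume $\|f\|_2=1$. For $s\geq s_0$ we have $|T_sf|\leq e^{s/2}\leq e^s/2$, so $f\leq 2(f-T_sf)$ wherever $f>e^s$. Hence
\[
\int_{\{f>e^s\}}f^2\leq 4c\,s^{-2\alpha}Q(f).
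\]
The left side is also at most $1$. Therefore, for any $L\geq s_0$,
\[
\int_\Omega f^2\log_+f=\int_0^\infty\Big(\int_{\{f>e^s\}}f^2\Big)\id s\leq L+4c\kappa L^{-1/\kappa}Q(f).
\]
Take $L=s_0+(4c\kappa/\ep)^\kappa$.

2. Let $f\in L^2$ with $\|f\|_1=1$, and put $w=P_tf$ and $u(t)=\|w\|_2^2>0$. Then $\|w\|_1\leq1$ and $u'=-2Q(w)$. For $s\geq s_0$,
\[
u=\langle w,T_sw\rangle+\langle w,w-T_sw\rangle\leq e^s+\frac u2-\frac c4\,s^{-2\alpha}u'.
\]
Let $\sigma=\log(u/4)$. If $\sigma(t)>s_0$, then $\sigma>s_0$ throughout $(0,t]$, because $u$ is non--increasing. On this interval we may choose $s=\sigma$, which gives
\[
1\leq -c\,\sigma^{-2\alpha}\sigma'=c\kappa\,(\sigma^{-1/\kappa})'.
\]
Integration yields $\sigma(t)\leq(c\kappa/t)^\kappa$. So in all cases $u(t)\leq4\exp(s_0+(c\kappa/t)^\kappa)$. This bounds $\|P_t\|_{1\to2}^2$, which equals $\|P_t\|_{2\to\infty}^2$ by duality.

3. Since $\|P_t\|_{1\to\infty}\leq\|P_{t/2}\|_{2\to\infty}^2$, there is a kernel $K\geq0$ obeying the upper bound almost everywhere. The rest does not involve the boundary. The kernel is a distributional solution of the heat equation $2\partial_tK=(\Delta_x+\Delta_y)K$ on $\Omega\times\Omega$, so it is smooth. If it had a zero, the strong maximum principle would force $P_t=0$ for small $t$.
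\end{proof}

The spectral consequences are read off in the usual way; compare \cite[Lemma 2.2]{M}.

\begin{corollary}\label{cor:spec}
Under the same hypotheses $H_N$ has discrete spectrum. Its eigenvalues $0=\lambda_0<\lambda_1\leq\cdots$ and normalised eigenfunctions $f_n$ satisfy
\[
\log n\leq C(1+\lambda_n^{1/(2\alpha)}),\qquad \|f_n\|_\infty\leq C\exp(C\lambda_n^{1/(2\alpha)})\qquad(n\geq1).
\]
\end{corollary}

\begin{proof}
Each $P_t$ is Hilbert--Schmidt because $K$ is bounded. Put $t=\lambda_n^{-1+1/(2\alpha)}$ in the inequalities $ne^{-\lambda_nt}\leq\int_\Omega K(t,x,x)\id x$ and $e^{-\lambda_nt}\|f_n\|_\infty\leq\|P_t\|_{2\to\infty}$.
\end{proof}

\section{Euclidean Domains with Exponential Cusps}\label{sect:cusps}

The following is the class of \cite[Definition 4.1]{M}, without the normalisation of the size of the charts.

\begin{definition}\label{def:reg}
Let $\alpha>0$. A bounded region $\Omega$ is \emph{$(\log,\alpha)$ regular} if each $a\in\partial\Omega$ is the centre of an open ball $W$ such that, in suitable Cartesian coordinates $x=(x',x_N)$,
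\[
\Omega\cap W=\{x\in W:x_N<g(x')\},
\]
where $|g(x')-g(y')|\leq A\,|\log|x'-y'||^{-\alpha}$ whenever $0<|x'-y'|<1$.
\end{definition}

Let $B_s$ be the open ball of volume $e^{-s}$ centred at the origin. Its radius $r_s$ is a constant multiple of $e^{-s/N}$. All the geometry we need is in the next lemma.

\begin{lemma}\label{lem:slide}
If $\Omega$ is $(\log,\alpha)$ regular, there are $s_0\geq2$, a partition of $\Omega$ into Borel sets $V_1,\dots,V_m$, and vectors $v_1,\dots,v_m$ such that
\begin{equation}\label{eqn:slide}
x+s^{-\alpha}v_j+B_s\subset\Omega\qquad\text{for all }x\in V_j,\ s\geq s_0.
\end{equation}
\end{lemma}

\begin{proof}
By compactness it is enough to find, for each $a\in\overline\Omega$, a vector $v$ and a threshold for $s$ which serve all $x\in\Omega$ near $a$. If $a\in\Omega$, take $v=0$.

Let $a\in\partial\Omega$. Since $|\log r_s|\sim s/N$, there is $b$ with $r_s+A|\log r_s|^{-\alpha}\leq bs^{-\alpha}$ for large $s$. Take $v=(0,\dots,0,-b)$. If $x\in\Omega$ is near $a$, $s$ is large and $y\in B_s$, then $x+s^{-\alpha}v+y$ lies in $W$. It lies below the graph because
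\[
x_N-bs^{-\alpha}+y_N<g(x')-A|\log r_s|^{-\alpha}\leq g(x'+y'). \qedhere
\]
\end{proof}

We also use the usual estimate for translations. If $V$ is measurable and $V+\theta z\subset\Omega$ for all $0\leq\theta\leq1$, then
\begin{equation}\label{eqn:trans}
\|f(\cdot+z)-f\|_{L^2(V)}\leq|z|\,Q(f)^{1/2}\qquad(f\in W^{1,2}(\Omega)).
\end{equation}
For smooth $f$, apply Minkowski's inequality to $f(x+z)-f(x)=\int_0^1z\cdot\nabla f(x+\theta z)\id\theta$. The general case follows because $C^\infty(\Omega)\cap W^{1,2}(\Omega)$ is dense in $W^{1,2}(\Omega)$ for every open set (the Meyers--Serrin theorem).

\begin{theorem}\label{thm:main}
Let $\Omega$ be $(\log,\alpha)$ regular with $\alpha>1/2$. Then the log--Sobolev inequality (\ref{eqn:ls}), the heat kernel bound (\ref{eqn:hk}), and the other conclusions of Theorem \ref{thm:abstract} and Corollary \ref{cor:spec} hold with $\kappa=1/(2\alpha-1)$.
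\end{theorem}

\begin{proof}
For $s\geq s_0$ and $x\in V_j$ define
\[
(T_sf)(x)=\frac1{|B_s|}\int_{B_s}f(x+s^{-\alpha}v_j+y)\id y.
\]
H\"older's inequality gives (\ref{eqn:T1}).

To prove (\ref{eqn:T2}), fix $y\in B_s$. Apply (\ref{eqn:trans}) first to $V=V_j$, $z=s^{-\alpha}v_j$, and then to $V=V_j+s^{-\alpha}v_j$, $z=y$. In both cases the segments lie in $\Omega$, since (\ref{eqn:slide}) holds for $s$ and for all larger values. We obtain
\[
\|f(\cdot+s^{-\alpha}v_j+y)-f\|_{L^2(V_j)}\leq(s^{-\alpha}|v_j|+r_s)\,Q(f)^{1/2}\leq Cs^{-\alpha}Q(f)^{1/2}.
\]
Averaging over $y$, squaring and summing over $j$ gives (\ref{eqn:T2}). Now apply Theorem \ref{thm:abstract}.
\end{proof}

\begin{remark}
In \cite[Corollary 4.4]{M} the coefficient of $\|f\|_2^2$ is
\[
b\,\ep^{-1/(\alpha\beta-1)}-b'\log\ep+b'',\qquad 1/\alpha<\beta<1.
\]
This must be read for $\ep$ in a bounded range, since it tends to $-\infty$ as $\ep\to\infty$ while $Q(1)=0$. On any such range it follows from Theorem \ref{thm:main}, because $2\alpha>\alpha\beta$.
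\end{remark}

\section{Log--Hardy Inequality}\label{sect:hardy}

Write $d(x)$ for the distance from $x$ to $\partial\Omega$. Mason's corollary also asserts the following inequality, which we have bypassed. As in his proof, the idea is to use the embedding $W^{1,2}\subset L^\infty$ along lines. Lemma \ref{lem:slide} replaces the partition of unity.

\begin{theorem}
If $\Omega$ is $(\log,\alpha)$ regular and $0<\gamma<\alpha$, then
\begin{equation}\label{eqn:hardy}
\int_\Omega|\log d|^\gamma f^2\leq C\,(Q(f)+\|f\|_2^2)\qquad(f\in W^{1,2}(\Omega)).
\end{equation}
\end{theorem}

\begin{proof}
Put $h_0=s_0^{-\alpha}$. Since $d$ is bounded above, (\ref{eqn:slide}) with $h=s^{-\alpha}$ gives
\begin{equation}\label{eqn:dist}
|\log d(x+hv_j)|\leq Ch^{-1/\alpha}\qquad(x\in V_j,\ 0<h\leq h_0).
\end{equation}
By density and Fatou's lemma we may take $f$ smooth. Let $F=f^2+|\nabla f|^2$. The one--dimensional embedding gives $f(x)^2\leq C\int_0^{h_0}F(x+hv_j)\id h$ for $x\in V_j$. Substituting $z=x+hv_j$, we get
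\[
\int_{V_j}|\log d|^\gamma f^2\leq C\int_\Omega F(z)\int_{I(z)}|\log d(z-hv_j)|^\gamma\id h\id z,
\]
where $I(z)=\{h\in(0,h_0):z-hv_j\in V_j\}$. If $h<k$ both lie in $I(z)$, then (\ref{eqn:dist}) with $x=z-kv_j$ shows that $|\log d(z-hv_j)|\leq C(k-h)^{-1/\alpha}$. Letting $k\to\sup I(z)$, we see that the inner integral is at most $C\int_0^{h_0}h^{-\gamma/\alpha}\id h<\infty$. Sum over $j$.
\end{proof}

\subsection{Arbitrary Regions}

Averaging without any displacement gives the generalised log--Sobolev inequality of \cite[Theorem 2.7]{M}, with no covering argument.

\begin{theorem}
Let $\Omega\neq\rn$ be any region. If $0\leq f\in W^{1,2}(\Omega)$, $\|f\|_2=1$ and $0<\ep\leq1$, then
\[
\int_\Omega f^2\log_+f\leq\ep Q(f)+\frac N2\log\frac1\ep+C+N\int_\Omega f^2\log_+\frac1d,
\]
where $C$ depends only on $N$.
\end{theorem}

\begin{proof}
Let $s\geq2$. On $\{d\geq r_s\}$ the mean of $f$ over $x+B_s$ is at most $e^s/2$, and by (\ref{eqn:trans}) its $L^2$ distance from $f$ is at most $r_sQ(f)^{1/2}$. As in the first part of Theorem \ref{thm:abstract}, it follows that
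\[
\int_{\{f>e^s\}}f^2\leq4r_s^2Q(f)+\int_{\{d<r_s\}}f^2.
\]
For each $x$, the set of $s\geq0$ with $d(x)<r_s$ has length at most $N\log_+(1/d(x))+C$. Integrating in $s$, we find for every $L\geq2$ that
\[
\int_\Omega f^2\log_+f\leq L+2Nr_L^2Q(f)+C+N\int_\Omega f^2\log_+\frac1d.
\]
Take $L=\frac N2\log(1/\ep)+L_0$, where $L_0\geq2$ satisfies $2Nr_{L_0}^2\leq1$.
\end{proof}

Since $|\log d|\leq\ep|\log d|^\gamma+\ep^{-1/(\gamma-1)}$ for $\gamma>1$, we also recover the criterion of \cite[Theorem 3.5]{M}: any region satisfying (\ref{eqn:hardy}) with $\gamma>1$ satisfies (\ref{eqn:ls}) with $\kappa=1/(\gamma-1)$.

\section{Breakdown of Ultracontractivity}\label{sect:examples}

\subsection{A Flat Example}

The range $\alpha\leq1$ was left open for Euclidean regions in \cite[Section 5]{M}. Theorem \ref{thm:main} and the following comb settle it. Given $\alpha>0$, put
\[
g_n(x)=n^{-\alpha}(1-|e^nx-3|)_+,\qquad g=\sup_{n\geq1}g_n,
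\]
and let $\Omega_\alpha=\{(x,y):|x|<2,\ -1<y<g(x)\}$. This is a rectangle carrying disjoint triangular teeth, the $n$th of which has height $n^{-\alpha}$ and base $2e^{-n}$.

\begin{theorem}
The region $\Omega_\alpha$ is $(\log,\alpha)$ regular. If $\alpha\leq1/2$, its Neumann semigroup is not ultracontractive. If $\alpha>1/2$, neither (\ref{eqn:ls}) nor (\ref{eqn:hk}) holds with any $\kappa<1/(2\alpha-1)$.
\end{theorem}

\begin{proof}
Away from the origin the boundary is locally polygonal, so only the modulus of continuity of $g$ has to be checked. If $|x-\tilde x|=e^{-s}$ with $s>0$, then
\[
|g_n(x)-g_n(\tilde x)|\leq n^{-\alpha}\min\{1,e^{n-s}\}\leq Cs^{-\alpha}.
\]
The last step is clear for $n\geq s$, and for $n<s$ it follows from $s/n\leq1+s-n$. The same bound then holds for $g$.

Let $f$ be a positive multiple of $y$ on the $n$th tooth and zero elsewhere, with $\|f\|_2=1$. Then $f\in W^{1,2}(\Omega_\alpha)$, and direct integration gives $Q(f)=6n^{2\alpha}$. The tooth has area at most $e^{-n}$, so $\|f\|_1^2\leq e^{-n}$. By the spectral theorem and Jensen's inequality, $\langle P_tf,f\rangle\geq e^{-tQ(f)}$. Hence
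\[
\|P_{t/2}\|_{2\to\infty}^2\geq\|P_t\|_{1\to\infty}\geq\sup_{n\geq1}\exp(n-6tn^{2\alpha}).
\]
If $\alpha\leq1/2$, the supremum is infinite for $t<1/6$. If $\alpha>1/2$ and $t\leq1/12$, take $n$ to be the integer part of $(12t)^{-1/(2\alpha-1)}$. The supremum is then at least $e^{n/2}$, which excludes any smaller $\kappa$ in (\ref{eqn:hk}).

Jensen's inequality also gives $\int f^2\log f\geq n/2$. So (\ref{eqn:ls}) forces $C(1+\ep^{-\kappa})\geq n/2-6\ep n^{2\alpha}$ for all $n$. Taking $\ep=n^{1-2\alpha}/24$ and letting $n\to\infty$ shows that $\kappa\geq1/(2\alpha-1)$.
\end{proof}

\subsection{The Surface of Revolution}

Following \cite[Section 5]{M}, where the model is taken from work of Davies, let $M=(2\pi,\infty)\times S^1$ carry the metric
\[
\rho(u)({\rm d}u^2+{\rm d}\theta^2),\qquad\rho(u)=u^{-2}(\log u)^{-\mu}.
\]
Let $H$ be its Dirichlet or Neumann Laplacian. Mason \cite[Theorem 5.7]{M} proves that ultracontractivity fails at $\mu=1$ by separating variables and finding the asymptotics of the eigenfunctions. A Lyapunov function, of the kind familiar from non--explosion tests for diffusions, gives this directly.

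\begin{theorem}
If $0<\mu\leq1$, there is no $t>0$ for which $e^{-Ht}$ maps $L^2(M)$ into $L^\infty(M)$.
\end{theorem}

\begin{proof}
Let $\phi(u)$ be smooth, zero for $u\leq7$ and equal to $\log\log u$ for $u\geq8$. Then $\phi$ is unbounded and lies in $L^2(M)$. The function $\psi=-\phi''/\rho$ equals $(1+\log u)(\log u)^{\mu-2}$ for $u\geq8$, so it is bounded.

We check that $H\phi=\psi$. Let $\chi_R(u)=\chi(u/R)$, where $\chi$ is smooth, equal to $1$ on $[0,1]$ and zero on $[2,\infty)$. Then $\chi_R\phi\in C_c^\infty(M)$ and
\[
H(\chi_R\phi)=\chi_R\psi-(2\chi_R'\phi'+\chi_R''\phi)/\rho.
\]
The last term is $O(\log R\,\log\log R)$ and is supported in a set of volume $O(1/R)$. Thus $\chi_R\phi\to\phi$ and $H(\chi_R\phi)\to\psi$ in $L^2$ as $R\to\infty$. As $H$ is closed, $\phi\in{\rm Dom}(H)$ and $H\phi=\psi$.

Since the semigroup is a contraction on $L^\infty$,
\[
\|\phi-e^{-Ht}\phi\|_\infty=\Big\|\int_0^te^{-H\tau}\psi\id\tau\Big\|_\infty\leq t\|\psi\|_\infty.
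\]
Hence $e^{-Ht}\phi$ is unbounded.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A} R. A. Adams, \emph{Sobolev Spaces}, Academic Press, 1975.
\bibitem{B} R. Ba\~nuelos, Hot spots: from smooth to nonsmooth simply connected planar domains, arXiv:2610.32920 (2026).
\bibitem{BD} V. I. Burenkov and E. B. Davies, Spectral stability of the Neumann Laplacian, \emph{J. Differential Equations} 186 (2002), 485--508.
\bibitem{CM} A. Cianchi and V. G. Maz'ya, Bounds for eigenfunctions of the Laplacian on noncompact Riemannian manifolds, \emph{Amer. J. Math.} 135 (2013), 579--635.
\bibitem{C} T. Coulhon, Ultracontractivity and Nash type inequalities, \emph{J. Funct. Anal.} 141 (1996), 510--539.
\bibitem{D} E. B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.
\bibitem{HSS} R. Hempel, L. A. Seco and B. Simon, The essential spectrum of Neumann Laplacians on some bounded singular domains, \emph{J. Funct. Anal.} 102 (1991), 448--483.
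\bibitem{L} M. Ledoux, On improved Sobolev embedding theorems, \emph{Math. Res. Lett.} 10 (2003), 659--669.
\bibitem{M} C. Mason, Log--Sobolev inequalities and regions with exterior exponential cusps, arXiv:math/0107088 (2001).
\bibitem{N} J. Nash, Continuity of solutions of parabolic and elliptic equations, \emph{Amer. J. Math.} 80 (1958), 931--954.
\bibitem{NS} Yu. Netrusov and Yu. Safarov, Weyl asymptotic formula for the Laplacian on domains with rough boundaries, \emph{Comm. Math. Phys.} 253 (2005), 481--509.
\bibitem{SC} L. Saloff-Coste, \emph{Aspects of Sobolev--Type Inequalities}, Cambridge University Press, 2002.
\bibitem{W} F.-Y. Wang, Functional inequalities for empty essential spectrum, \emph{J. Funct. Anal.} 170 (2000), 219--245.
\end{thebibliography}
\end{document}
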